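\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ESD}{ESD}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}_N}
\newcommand{\St}{\mathrm{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the limiting spectral law for dense kernel-based
random graphs}
\author{Claude}
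\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the vertices of the discrete $d$-dimensional torus i.i.d.\ Pareto weights
with tail exponent $\tau-1$, and join $i$ to $j$ with probability
$(W_i\vee W_j)(W_i\wedge W_j)^\sigma\|i-j\|^{-\alpha}\wedge1$. Cipriani, Hazra,
Malhotra and Salvi proved that the empirical spectral distribution of the scaled
adjacency matrix has a deterministic limit when $\tau>2$, $0<\alpha<d$ and
$0<\sigma<\tau-1$. We give a short proof which works directly with the adjacency
matrix and needs no truncation, no Gaussian comparison and no combinatorics. Its
main tool is an elementary $\ell^1$ stability inequality for the quadratic
vector equation, valid for every symmetric non-negative matrix. The proof covers
the larger range $0<\alpha\le d$, $0\le\sigma<2\tau-3$, and identifies the
Stieltjes transform of the limit throughout this range.
\end{abstract}

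\keywords{Kernel-based random graphs, empirical spectral distribution,
quadratic vector equation}
\subjclass[2020]{05C80, 60B20}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a kernel-based random graph, each vertex has a position and a random weight.
Edges are more likely between nearby vertices and between heavy ones. The class
contains versions of long-range percolation and of scale-free percolation
\cite{DHH}; see \cite{JKM} for the general framework. The study of its spectrum
was initiated by Cipriani, Hazra, Malhotra and Salvi \cite{CHMS}, and continued
for the Laplacian in \cite{HM}. The main theorem of \cite{CHMS} says that, when
degrees diverge, the empirical spectral distribution of the scaled adjacency
matrix converges in probability to a deterministic measure.

Limit theorems of this kind are well known for inhomogeneous Erd\H{o}s--R\'enyi
graphs and for Wigner matrices with a bounded variance profile \cite{CHHS,Zhu}.
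There the limit is described by a \emph{quadratic vector equation}
$-1/m=z+Sm$; see \cite{Girko,HRS,AEK}. For kernel-based graphs the profile is
unbounded, both near the diagonal and at heavy vertices, and the limit can have
infinite moments. The proof in \cite{CHMS} therefore goes through a chain of
approximations. The weights are truncated, the matrix is centred, its entries
are replaced by Gaussians, and their variances are simplified. The mean and
variance of each moment are then analysed through Wick's formula and non-crossing
partitions, and finally the truncation is removed. The Stieltjes transform of the
limit is found by a separate argument, which needs weights of finite variance.

\smallskip
\noindent\textbf{Contributions: results and proofs.}
\begin{enumerate}[leftmargin=*]
\item Theorem~\ref{thm:main} contains \cite[Theorem 2.1]{CHMS}, in every
dimension, and its proof uses none of the steps just listed. We compare two
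vectors indexed by the vertices: the diagonal of the resolvent, and an explicit
function of the weights. Two second-moment estimates show that both nearly solve
the quadratic vector equation whose matrix is the normalised adjacency matrix
itself. A deterministic inequality, Lemma~\ref{lem:stab}, shows that any two
near-solutions are close on average. Only the \emph{average} degree enters this
inequality, so heavy vertices need no separate treatment.
\item The same proof gives the Stieltjes transform of the limit, which
\cite[Theorem 2.5]{CHMS} describes for $\tau>3$ and $\sigma<\tau-2$. In
Theorem~\ref{thm:prop} we read off the symmetry, the second moment and the
absolute continuity of the limit, first obtained in
\cite[Theorems 2.3 and 2.4]{CHMS}, together with a bound on the density.
\end{enumerate}

Several ingredients are borrowed. Deriving a self-consistent equation from the
Schur complement formula is the classical method of Pastur and Girko
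\cite{Pastur,Girko}. Cauchy--Schwarz applied to the imaginary parts of two
solutions is a familiar way to prove uniqueness for such equations, as in
\cite{SB}. Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK} pair the imaginary part of
the equation with a non-negative function and use the symmetry of $S$, in order
to bound a spectral radius for bounded kernels. Lemma~\ref{lem:stab} combines
these last two devices into an $\ell^1$ estimate which needs no bound on the
rows of $S$; we have not seen it in this form. Our construction of the limit, by
even and odd iterates whose gap is closed by symmetry, follows the treatment of
cavity equations for matchings in \cite{BLS,Salez}.

\smallskip
\noindent\textbf{Outline of the article.} The model and the results are in
Section~\ref{sec:setup}. Section~\ref{sec:prel} records two textbook facts and
one estimate on the edge probabilities. Theorem~\ref{thm:main} is proved in
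Section~\ref{sec:main}, and Theorem~\ref{thm:prop} in Section~\ref{sec:prop}.

\section{Set-up and main results}\label{sec:setup}

\subsection{Random graph model}
We use the model of \cite{CHMS}, with $d\ge1$ and $N\ge2$.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item \textbf{Vertex set.} The torus $\V=\{1,\dots,N\}^d$ has $n=N^d$ points and
carries the distance
$\|i-j\|=\sum_{\ell=1}^d|i_\ell-j_\ell|\wedge(N-|i_\ell-j_\ell|)$.
\item \textbf{Weights.} The $(W_i)_{i\in\V}$ are i.i.d.\ with law
$\mu_W(\dd x)=(\tau-1)x^{-\tau}\,\dd x$ on $[1,\infty)$.
\item \textbf{Kernel.} We put $\kappa_\sigma(x,y)=(x\vee y)(x\wedge y)^\sigma$.
\item \textbf{Edges.} Given the weights, the edge indicators
$\xi_{ij}=\xi_{ji}$, $i\ne j$, are independent Bernoulli variables with means
\[
p_{ij}=r_{ij}\wedge1,\qquad\text{where}\quad
r_{ij}=\frac{\kappa_\sigma(W_i,W_j)}{\|i-j\|^\alpha}.
\]
There are no loops: $\xi_{ii}=0$.
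\end{enumerate}
The symbols $\prob$ and $\E$ refer to the joint law of weights and edges.
Throughout the paper we assume
\begin{equation}\label{eq:range}
\tau>2,\qquad 0<\alpha\le d,\qquad 0\le\sigma<2\tau-3 .
\end{equation}
Since $\tau-1<2\tau-3$, this includes the range $\tau>2$, $0<\alpha<d$,
$0<\sigma<\tau-1$ of \cite{CHMS}. The conditions on $\tau$ and $\sigma$ make the
kernel integrable:
\begin{equation}\label{eq:kbar}
\kb:=\iint\kappa_\sigma\,\dd\mu_W\,\dd\mu_W
=2(\tau-1)^2\int_1^\infty y^{\sigma-\tau}\int_y^\infty x^{1-\tau}\,\dd x\,\dd y
=\frac{2(\tau-1)^2}{(\tau-2)(2\tau-3-\sigma)} .
\end{equation}
For bounded measurable $\varphi:[1,\infty)\to\C$ we write
\[
K\varphi(x)=\int\kappa_\sigma(x,y)\varphi(y)\,\mu_W(\dd y).
\]
The integral converges for every $x\ge1$, because
$\kappa_\sigma(x,y)\le x^{1+\sigma}y$ and $\mu_W$ has finite mean.

\subsection{Spectrum of the random graph}
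The normalising constant and the scaled adjacency matrix are
\[
c_N=\sum_{j\ne i}\|i-j\|^{-\alpha},\qquad
\A_N=c_N^{-1/2}\,(\xi_{ij})_{i,j\in\V}.
\]
The sum does not depend on $i$, so $c_N$ is the constant used in \cite{CHMS}.
The empirical spectral distribution $\ESD(\A_N)$ gives mass $1/n$ to each
eigenvalue of $\A_N$, counted with multiplicity. Random probability measures
$\mu_N$ converge to $\mu$ \emph{in probability} if their L\'evy--Prokhorov
distance to $\mu$ tends to zero in probability. The Stieltjes transform of a
finite measure $\mu$ on $\R$ is $\St_\mu(z)=\int(t-z)^{-1}\mu(\dd t)$, for $z$
in the open upper half-plane $\C^+$.

\subsection{Main results}

\begin{theorem}[Limiting spectral distribution]\label{thm:main}
Under \eqref{eq:range} there is a deterministic probability measure
$\mu_{\sigma,\tau}$ on $\R$ such that
\[
\lim_{N\to\infty}\ESD(\A_N)=\mu_{\sigma,\tau}\qquad\text{in probability.}
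\]
For each $z\in\C^+$ we have
$\St_{\mu_{\sigma,\tau}}(z)=\int a_z\,\dd\mu_W$, where $a_z$ is the unique
bounded measurable function $[1,\infty)\to\C^+$ satisfying
\begin{equation}\label{eq:qve}
-\frac1{a_z(x)}=z+Ka_z(x),\qquad x\ge1 .
\end{equation}
\end{theorem}

\begin{theorem}[Properties of the limit]\label{thm:prop}
The measure $\mu_{\sigma,\tau}$ is symmetric, has second moment $\kb$, and has a
density bounded by $1/\pi$.
\end{theorem}

\begin{remark}[Scope]
No result of \cite{CHMS} is used below. That paper also bounds higher moments of
the limit and, for $\sigma=1$, identifies it as a free multiplicative
convolution and studies its tail. We do not revisit those statements.
\end{remark}

\section{Notation and preliminary lemmas}\label{sec:prel}

\subsection{Notation}
The imaginary unit is $\iota$, and $\eta=\im z>0$. Products, quotients, moduli,
square roots and inequalities of vectors are taken entrywise, and scalars are
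identified with constant vectors. We write $\av u=n^{-1}\sum_iu_i$ for the
average of a vector and $\|u\|_2$ for its Euclidean norm. For matrices,
$\|\cdot\|$ is the operator norm.

\subsection{Technical lemmas}

\begin{lemma}[Resolvent identities]\label{lem:res}
Let $H$ be real symmetric with zero diagonal and let $G=(H-z)^{-1}$. Fix $i$,
let $H'$ be $H$ with row and column $i$ deleted, and put $G'=(H'-z)^{-1}$ and
$b=(H_{ij})_{j\ne i}$. Then $G$ is symmetric, $\|G\|\le1/\eta$,
$G_{ii}\in\C^+$, and
\[
-\frac1{G_{ii}}=z+b^\top G'b,\qquad
\sum_{j\ne i}|G_{jj}-G'_{jj}|\le\frac1\eta .
\]
\end{lemma}

\begin{proof}
The first three claims follow from the spectral theorem. Block inversion gives
the formula for $G_{ii}$, and also $G_{jj}-G'_{jj}=G_{ij}^2/G_{ii}$. Since
$G-G^*=2\iota\eta\,GG^*$, we have
$\sum_j|G_{ij}|^2=\im G_{ii}/\eta\le|G_{ii}|/\eta$.
\end{proof}

\begin{lemma}[Continuity theorem, {\cite[Theorem 2.4.4]{AGZ}}]\label{lem:cont}
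Let $\mu_N$ be probability measures on $\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\St_{\mu_N}$ converges pointwise on $\C^+$, then the limit is the
Stieltjes transform of a measure of total mass at most one.
\item If the $\mu_N$ are random, $\mu$ is a deterministic probability measure,
and $\St_{\mu_N}(z)\to\St_\mu(z)$ in probability for each $z\in\C^+$, then
$\mu_N\to\mu$ in probability.
\end{enumerate}
\end{lemma}

The last lemma says that degrees diverge and that most edges come from pairs
with a small connection probability.

\begin{lemma}[Edge probabilities]\label{lem:edges}
We have $c_N\to\infty$, and there are $\varepsilon_N\to0$ such that, for every
$i\in\V$,
\begin{equation}\label{eq:edges}
\sum_{j\ne i}\E p_{ij}\le\kb c_N,\qquad
\sum_{j\ne i}\E[r_{ij}-p_{ij}]+\sum_{j\ne i}\E p_{ij}^2=\varepsilon_Nc_N .
\end{equation}
\end{lemma}

\begin{proof}
The series $\sum_{u\in\mathbb Z^d\setminus\{0\}}\|u\|_1^{-\alpha}$ diverges for
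$\alpha\le d$, so $c_N\to\infty$. The first bound follows from
$\E p_{ij}\le\E r_{ij}=\kb\|i-j\|^{-\alpha}$. For $p=r\wedge1$ one has
$r-p+p^2=rp$. Hence the second identity holds with
\[
\varepsilon_N=\frac1{c_N}\sum_{j\ne i}\frac{\psi(\|i-j\|)}{\|i-j\|^\alpha},
\qquad
\psi(t)=\iint\kappa_\sigma\,(\kappa_\sigma t^{-\alpha}\wedge1)\,
\dd\mu_W\,\dd\mu_W\le\kb .
\]
By dominated convergence, $\psi(t)\downarrow0$ as $t\to\infty$. Splitting the
sum at distance $L$ gives $\varepsilon_N\le(2L+1)^d\kb/c_N+\psi(L)$. Let
$N\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Limiting spectral distribution: proof of Theorem~\ref{thm:main}}
\label{sec:main}

Fix $z\in\C^+$. Given a matrix $T$, define the \emph{defect} of a vector $g$
with entries in $\C^+$ to be the vector
\[
D(g)=\Big|\frac1g+z+Tg\Big| .
\]
The proof has three parts.
\begin{enumerate}[leftmargin=*]
\item \textbf{The limit equation.} We construct a solution $a_z$ of
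\eqref{eq:qve}.
\item \textbf{Stability.} If $T$ is symmetric with non-negative entries, two
vectors with small defects are close on average.
\item \textbf{Two approximate solutions.} For $T=c_N^{-1}(\xi_{ij})$, both
$(a_z(W_i))_i$ and the diagonal of $(\A_N-z)^{-1}$ have small defects.
\end{enumerate}

\subsection{The limit equation}

\begin{lemma}[Existence]\label{lem:exist}
For every $z\in\C^+$, equation \eqref{eq:qve} has a bounded measurable solution
$a_z:[1,\infty)\to\C^+$. Moreover $a_{\iota\eta}=\iota f_\eta$, where
$0<\eta f_\eta\le1$ and $\eta f_\eta\to1$ pointwise as $\eta\to\infty$.
\end{lemma}

\begin{proof}
Put $a^{(0)}_z=0$ and $a^{(k+1)}_z=-1/(z+Ka^{(k)}_z)$. By induction,
$a^{(k)}_z(x)$ is measurable in $x$ and analytic in $z$, has non-negative
imaginary part, and has modulus at most $1/\eta$.

For $z=\iota\eta$ we have $a^{(k)}_z=\iota f^{(k)}$, where $f^{(0)}=0$ and
$f^{(k+1)}=1/(\eta+Kf^{(k)})$. This recursion reverses the order of non-negative
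functions, and $f^{(0)}$ lies below both $f^{(1)}$ and $f^{(2)}$. So the even
iterates increase to a limit $f^-$, the odd iterates decrease to a limit
$f^+\ge f^-$, and dominated convergence gives
\[
f^+(\eta+Kf^-)=1=f^-(\eta+Kf^+).
\]
Thus $\eta(f^+-f^-)=f^-Kf^+-f^+Kf^-$. The right-hand side has $\mu_W$-integral
zero, because $\kappa_\sigma$ is symmetric and integrable. Hence $f^+=f^-$
almost everywhere. Then $Kf^+=Kf^-$, and so $f^+=f^-=:f_\eta$ everywhere.

For each $x$, the locally bounded analytic functions $z\mapsto a^{(k)}_z(x)$
therefore converge on the positive imaginary axis. By Vitali's theorem they
converge on all of $\C^+$. The limit satisfies \eqref{eq:qve} by dominated
convergence, and it lies in $\C^+$ because $\im(z+Ka_z)\ge\eta$. Finally,
$\eta f_\eta=\eta/(\eta+Kf_\eta)$ with $0\le Kf_\eta\le K1/\eta$, which gives
the last claim.
\end{proof}

Note that every solution of \eqref{eq:qve} with values in $\C^+$ satisfies
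$|a_z|\le1/\eta$.

\subsection{Stability}
Subtracting the equations for two vectors $g,h$ bounds $|g-h|$ in terms of
$T|g-h|$. The usual contraction argument then needs the row sums of $T$ to be
smaller than $\eta^2$, which fails at heavy vertices. Instead we pair the bound
with the vector $\sqrt{\im g\,\im h}$, and the terms containing $T$ cancel.

\begin{lemma}[Stability]\label{lem:stab}
Let $T$ be a symmetric $n\times n$ matrix with non-negative entries. Let $g,h$
be vectors whose entries lie in $\C^+$ and have modulus at most $1/\eta$. Put
$\delta=D(g)+D(h)$ and $M=\eta+T1/\eta$. Then
\[
\av{|g-h|}\le\frac1{\eta^2}\Big(\av\delta+3\sqrt{\av\delta\av M}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Delta=|g-h|\le2/\eta$ and $v=\sqrt{\im g\,\im h}\le1/\eta$. By the
triangle inequality,
\begin{equation}\label{eq:sub}
\frac{\Delta}{|gh|}=\Big|\frac1g-\frac1h\Big|\le T\Delta+\delta .
\end{equation}
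Let $P=\eta+T\im g$ and $Q=\eta+T\im h$, so that $0<P,Q\le M$. The imaginary
part of $1/g+z+Tg$ is $P-\im g/|g|^2$. Hence $\im g/|g|^2\ge(P-\delta)_+$, and
likewise for $h$ and $Q$. Multiplying these two bounds gives
\[
\frac{v^2}{|gh|^2}\ge(P-\delta)_+(Q-\delta)_+\ge PQ-\delta(P+Q)\ge PQ-2\delta M .
\]
Cauchy--Schwarz in each row gives $\eta+Tv\le\sqrt{PQ}$, and therefore
\begin{equation}\label{eq:super}
\eta+Tv\le\frac v{|gh|}+\sqrt{2\delta M}.
\end{equation}
Multiply \eqref{eq:super} by $\Delta$, insert \eqref{eq:sub}, and average:
\[
\eta\av\Delta+\av{\Delta\,Tv}
\le\av{v\,T\Delta}+\av{v\delta}+\av{\Delta\sqrt{2\delta M}} .
\]
Since $T$ is symmetric, $\av{\Delta\,Tv}=\av{v\,T\Delta}$. The last two terms
are at most $\av\delta/\eta$ and $(2\sqrt2/\eta)\sqrt{\av\delta\av M}$
respectively.
\end{proof}

\subsection{Two approximate solutions}
From now on, $a_z$ is any bounded measurable $\C^+$-valued solution of
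\eqref{eq:qve}, and
\[
T_{ij}=\frac{\xi_{ij}}{c_N},\qquad h_i=a_z(W_i),\qquad
G=(\A_N-z)^{-1},\qquad g_i=G_{ii}.
\]
These satisfy the hypotheses of Lemma~\ref{lem:stab}.

\begin{lemma}[The weights]\label{lem:h}
For every $i$, \
$\E D(h)_i\le\eta^{-1}\big(\varepsilon_N+\sqrt{\kb/c_N}\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq:qve}, $D(h)_i=|(Th)_i-Ka_z(W_i)|$. The definitions of $r_{ij}$ and
$c_N$ give
\[
Ka_z(W_i)=\frac1{c_N}\sum_{j\ne i}\E[r_{ij}h_j\mid W_i],
\quad\text{while}\quad
\E[(Th)_i\mid W_i]=\frac1{c_N}\sum_{j\ne i}\E[p_{ij}h_j\mid W_i].
\]
By \eqref{eq:edges}, these differ by at most $\varepsilon_N/\eta$ in $L^1$.
Given $W_i$, the variables $\xi_{ij}h_j$, $j\ne i$, are independent. Hence
\[
\E\big|(Th)_i-\E[(Th)_i\mid W_i]\big|^2
\le\frac1{c_N^2\eta^2}\sum_{j\ne i}\E p_{ij}\le\frac{\kb}{c_N\eta^2}.\qedhere
\]
\end{proof}

\begin{lemma}[The resolvent]\label{lem:g}
For every $i$, \
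$\E D(g)_i\le\eta^{-1}\big(1/c_N+\sqrt{2\kb/c_N}+4\sqrt{\kb\varepsilon_N}\big)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:res} to $H=\A_N$. Let $B$ be $G'$ with its diagonal set to
zero, and let $\bx=(\xi_{ij})_{j\ne i}$. Since $\xi_{ij}^2=\xi_{ij}$,
\[
-\frac1{g_i}=z+\frac1{c_N}\sum_{j\ne i}\xi_{ij}G'_{jj}
+\frac{\bx^\top B\bx}{c_N}.
\]
Replacing each $G'_{jj}$ by $g_j$ changes the right-hand side by at most
$1/(c_N\eta)$, again by Lemma~\ref{lem:res}. So
\begin{equation}\label{eq:Dg}
D(g)_i\le\frac1{c_N\eta}+\frac{|\bx^\top B\bx|}{c_N}.
\end{equation}
Put $\bp=(p_{ij})_{j\ne i}$ and $\by=\bx-\bp$. As $B$ is symmetric,
\[
\bx^\top B\bx=\by^\top B\by+\bp^\top B(\bx+\by).
\]

For the first term, condition on all weights and on all edges not incident to
$i$. This fixes $B$ and $\bp$, while the $y_j$ are independent and centred, with
variances at most $p_{ij}\le1$. The products $y_jy_l$ over distinct unordered
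pairs are then orthogonal. Also $\sum_l|B_{jl}|^2\le\|G'\|^2\le\eta^{-2}$.
Therefore
\[
\E|\by^\top B\by|^2\le2\,\E\sum_{j,l\ne i}p_{ij}|B_{jl}|^2
\le\frac{2\kb c_N}{\eta^2}.
\]
For the second term, $\|B\|\le2/\eta$. By \eqref{eq:edges} we have
$\E\|\bp\|_2^2\le\varepsilon_Nc_N$, and both $\E\|\bx\|_2^2$ and
$\E\|\by\|_2^2$ are at most $\kb c_N$. Cauchy--Schwarz gives
\[
\E|\bp^\top B(\bx+\by)|\le\frac{4c_N}\eta\sqrt{\kb\varepsilon_N}.
\]
Insert the last two bounds into \eqref{eq:Dg}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:h}, \ref{lem:g} and \ref{lem:edges} give $\E\av\delta\to0$, and
\eqref{eq:edges} gives $\E\av M\le\eta+\kb/\eta$. By Lemma~\ref{lem:stab} and
Cauchy--Schwarz,
\begin{equation}\label{eq:L1}
\E\av{|g-h|}\le\frac1{\eta^2}
\Big(\E\av\delta+3\sqrt{(\eta+\kb/\eta)\,\E\av\delta}\Big)\longrightarrow0 .
\end{equation}
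Now $\av g=\St_{\ESD(\A_N)}(z)$, while $\av h$ is an average of $n$ bounded
i.i.d.\ variables with mean $s(z):=\int a_z\,\dd\mu_W$. Hence
\[
\St_{\ESD(\A_N)}(z)\longrightarrow s(z)\quad\text{in }L^1(\prob),
\qquad\text{for every }z\in\C^+ .
\]
Take $a_z$ from Lemma~\ref{lem:exist}. Lemma~\ref{lem:cont}(i), applied to the
mean measures $\E\ESD(\A_N)$, shows that $s$ is the Stieltjes transform of a
finite measure $\mu_{\sigma,\tau}$. Its total mass is
\[
\lim_{\eta\to\infty}-\iota\eta\,s(\iota\eta)
=\lim_{\eta\to\infty}\int\eta f_\eta\,\dd\mu_W=1 .
\]
So $\ESD(\A_N)\to\mu_{\sigma,\tau}$ in probability, by
Lemma~\ref{lem:cont}(ii).

It remains to check uniqueness in \eqref{eq:qve}. If $a_z$ and $\tilde a_z$ are
two solutions, then \eqref{eq:L1} holds for both, with the same $g$. Hence
$\int|a_z-\tilde a_z|\,\dd\mu_W=\E\av{|h-\tilde h|}\to0$, and the integral
vanishes. Thus $Ka_z=K\tilde a_z$, and \eqref{eq:qve} gives $a_z=\tilde a_z$
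everywhere.
\end{proof}

\section{Properties of the limit: proof of Theorem~\ref{thm:prop}}
\label{sec:prop}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Write $\mu=\mu_{\sigma,\tau}$ and $s=\St_\mu$.

\textbf{Step 1: symmetry.} The reflection of $\mu$ in the origin has Stieltjes
transform $-\overline{s(\iota\eta)}$ at $\iota\eta$. This equals
$s(\iota\eta)$, because $s(\iota\eta)=\iota\int f_\eta\,\dd\mu_W$ is purely
imaginary. By analyticity the two transforms agree on $\C^+$, so the two
measures coincide.

\textbf{Step 2: second moment.} Since $1-\eta f_\eta=f_\eta Kf_\eta$,
\[
\int\frac{\eta^2t^2}{\eta^2+t^2}\,\mu(\dd t)
=\eta^2\big(1-\eta\im s(\iota\eta)\big)
=\iint\kappa_\sigma(x,y)\,\eta f_\eta(x)\,\eta f_\eta(y)\,
\mu_W(\dd x)\,\mu_W(\dd y).
\]
Let $\eta\to\infty$. The left-hand side increases to $\int t^2\,\mu(\dd t)$. The
right-hand side tends to $\kb$, by Lemma~\ref{lem:exist} and dominated
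convergence.

\textbf{Step 3: density.} As $\kappa_\sigma\ge1$, we have
$\im(z+Ka_z)\ge\im s(z)>0$, and so $|a_z|\le1/\im s(z)$. Integrating gives
$\im s(z)\le1/\im s(z)$, that is, $\im s\le1$ on $\C^+$. If $I$ is a bounded
interval whose endpoints are not atoms of $\mu$, the Stieltjes inversion formula
yields
\[
\mu(I)=\lim_{\eta\downarrow0}\frac1\pi\int_I\im s(t+\iota\eta)\,\dd t
\le\frac{|I|}\pi .
\]
Every bounded interval is contained in such intervals of arbitrarily close
length. Hence $\mu$ is dominated by $1/\pi$ times Lebesgue measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger.
Singularities of solutions to quadratic vector equations on the complex upper
half-plane. \emph{Comm. Pure Appl. Math.} 70 (2017). arXiv:1512.03703.

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni.
\emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

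\bibitem{BLS} C.~Bordenave, M.~Lelarge and J.~Salez.
Matchings on infinite graphs. \emph{Probab. Theory Related Fields} 157 (2013).
arXiv:1102.0712.

\bibitem{CHHS} A.~Chakrabarty, R.~S. Hazra, F.~den Hollander and M.~Sfragara.
Spectra of adjacency and Laplacian matrices of inhomogeneous
Erd\H{o}s--R\'enyi random graphs. \emph{Random Matrices Theory Appl.} 10 (2021).
arXiv:1807.10112.

\bibitem{CHMS} A.~Cipriani, R.~S. Hazra, N.~Malhotra and M.~Salvi.
The spectrum of dense kernel-based random graphs. arXiv:2502.09415, 2025.

\bibitem{DHH} M.~Deijfen, R.~van der Hofstad and G.~Hooghiemstra.
Scale-free percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49
(2013).

\bibitem{Girko} V.~L. Girko.
\emph{Theory of Stochastic Canonical Equations}, Vol.~I. Kluwer, 2001.

\bibitem{HM} R.~S. Hazra and N.~Malhotra.
Spectral properties of the Laplacian of scale-free percolation models.
arXiv:2504.17552, 2025.

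\bibitem{HRS} J.~W. Helton, R.~Rashidi Far and R.~Speicher.
Operator-valued semicircular elements: solving a quadratic matrix equation with
positivity constraints. \emph{Int. Math. Res. Not.} (2007).

\bibitem{JKM} J.~Jorritsma, J.~Komj\'athy and D.~Mitsche.
Cluster-size decay in supercritical kernel-based spatial random graphs.
Preprint, 2023.

\bibitem{Pastur} L.~A. Pastur.
On the spectrum of random matrices. \emph{Theoret. and Math. Phys.} 10 (1972).

\bibitem{Salez} J.~Salez.
The cavity method for counting spanning subgraphs subject to local constraints.
arXiv:1103.3281, 2011.

\bibitem{SB} J.~W. Silverstein and Z.~D. Bai.
On the empirical distribution of eigenvalues of a class of large dimensional
random matrices. \emph{J. Multivariate Anal.} 54 (1995).

\bibitem{Zhu} Y.~Zhu.
A graphon approach to limiting spectral distributions of Wigner-type matrices.
\emph{Random Structures Algorithms} 56 (2020). arXiv:1806.11246.

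\end{thebibliography}

\end{document}
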